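\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cO}{{\mathcal{O}}}

\begin{document}

\title{Boundary rigidity for Lagrangian submanifolds\\ via closed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction and results}
\label{intro}

Paternain, Polterovich and Siburg \cite{PPS} discovered that recurrent dynamics
can pin a Lagrangian submanifold $\Lambda$ to the boundary of a fiberwise convex
domain in a cotangent bundle: the domain contains no other Lagrangian
submanifold $K$ which is Lagrangian isotopic to $\Lambda$ and has the same
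Liouville class. Their proof first turns both submanifolds into graphs. For
$\Lambda$ this is done by the multidimensional Birkhoff theorem, and for $K$ by
a Lipschitz graph selector, built from a generating function by a minimax
procedure.

The purpose of this note is to show that neither step is needed. We close up an
almost periodic piece of a characteristic of $\Lambda$, and restrict the
generating function of $K$ to the resulting loop in the base. The existence of a
single critical point then gives the theorem. The same argument shows that the
Aubry set is a non--removable intersection.

The new proof occupies Sections~\ref{loopproof} and~\ref{rigidproof}. Its only
input from symplectic topology is Sikorav's existence theorem for generating
functions, which \cite{PPS} also takes for granted. We prove the weak form of it
that we need in Section~\ref{construct}, so that boundary rigidity is in the end
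derived from calculus, Brouwer's theorem and Poincar\'e recurrence.

\subsection{Preliminaries and notation}
\label{prelim}

Throughout, $X$ is a closed connected manifold, $\lambda=p\,dx$ is the Liouville
form on $T^*X$, and $\omega=d\lambda$. For $K\subset T^*X$ we put
$K_x:=K\cap T_x^*X$. Following \cite{PPS}, let $\cL$ consist of the submanifolds
which can be joined to the zero section $\cO$ by a Lagrangian isotopy. For
$\Lambda\in\cL$, the projection to $X$ identifies $H^1(\Lambda,\R)$ with
$H^1(X,\R)$, and $[\lambda|_\Lambda]$ becomes the \emph{Liouville class}
$a_\Lambda\in H^1(X,\R)$. We set $\cL_0:=\{\Lambda\in\cL\mid a_\Lambda=0\}$.

An \emph{optical} hypersurface $\Sigma\subset T^*X$ is a closed hypersurface
which is strictly convex in every fiber. As in \cite{PPS}, we write it and the
closed domain that it bounds as
$$ \Sigma=\{H=k\},\qquad U_\Sigma=\{H\le k\}, $$
where $k$ is a regular value of a smooth superlinear Hamiltonian $H$ with
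$\partial_p^2H>0$. The orbits of the Hamiltonian flow $\psi_t$ of $H$ on
$\Sigma$ form the \emph{characteristic foliation} $\sigma$. Every closed
Lagrangian submanifold $\Lambda\subset\Sigma$ is invariant under $\psi_t$.

We say that $\sigma|_\Lambda$ is \emph{conservative} if the flow of some nowhere
vanishing vector field tangent to it preserves a finite Borel measure which is
positive on nonempty open sets.

\subsection{Boundary rigidity}
\label{rigidity}

Here is the main theorem of \cite{PPS}.

\begin{thm}[{\cite[Thm.~1.1]{PPS}}]
\label{main}
Let $\Sigma$ be optical, and let $\Lambda,K\in\cL$ satisfy
$$ \Lambda\subset\Sigma,\qquad K\subset U_\Sigma,\qquad a_K=a_\Lambda. $$
If $\sigma|_\Lambda$ is conservative, then $K$ and $\Lambda$ coincide.
\end{thm}

\begin{rem}
In \cite{PPS} the invariant measure is required to be absolutely continuous,
which we do not need. Positivity on open sets is implicit there: it is used in
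the proof, and the theorem fails without it. Indeed, on $\T^2$ take a
nonconstant function $g(x_1)$ with $|g'|<1$ which is constant on an interval
$I$. Put $w=(g',\sqrt{1-g'^2})$ and $\Sigma=\{|p-w(x)|=1\}\supset\cO$. The field
$w$ is tangent to $\sigma|_\cO$ and preserves the Lebesgue measure of
$I\times S^1$, and yet the graph of $dg$ lies in $U_\Sigma$.
\end{rem}

Our proof also gives the strongest version of the theorem found in \cite{PPS}.
Fix a Riemannian metric on $\Lambda$, with distance $d$. A point $z\in\Lambda$
is \emph{strongly chain recurrent} if for all $\epsilon,\tau>0$ there are points
$z_1,\dots,z_{n+1}\in\Lambda$ with $z_1=z_{n+1}=z$, and times
$t_1,\dots,t_n>\tau$, such that
\begin{equation}
\label{chain}
\sum_{i=1}^n d(\psi_{t_i}z_i,z_{i+1})<\epsilon .
\end{equation}

\begin{thm}[{\cite[Thm.~5.2]{PPS}}]
\label{scr}
Theorem~\ref{main} remains true if, in place of conservativity, one assumes that
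all points of $\Lambda$ are strongly chain recurrent.
\end{thm}

Let us compare this with earlier work. The proofs of both theorems in \cite{PPS}
use the Birkhoff theorem of Bialy and Polterovich \cite{BP}, together with the
graph selector of Sikorav, Chaperon \cite{Ch2} and Oh \cite{Oh}. One has to show
that the selector is Lipschitz, and smooth on an open set of full measure.
Theorem~\ref{main} is then obtained by integrating its differential, and
Theorem~\ref{scr} by weak KAM theory. Abbondandolo, Bernardi and Cardin
\cite{ABC} later recast the dynamical part of the argument in terms of Lipschitz
Lyapunov functions. The proof below uses no selector and no nonsmooth analysis,
and it never needs to know that $\Lambda$ is a graph.

\subsection{Non--removable intersections}
\label{nonrem}

An optical hypersurface $\Sigma$ is called \emph{minimizing} if every
neighborhood of $U_\Sigma$ contains an element of $\cL_0$, while the interior of
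$U_\Sigma$ contains none. Let $\tilde\cA^*\subset T^*X$ be the Aubry set of $H$;
its definition is recalled in Section~\ref{aubry}.

\begin{thm}[{\cite[Thm.~5.1]{PPS}}]
\label{aub}
If $\Sigma$ is minimizing, then $\tilde\cA^*\subset K\cap\Sigma$ for every
$K\in\cL_0$ with $K\subset U_\Sigma$.
\end{thm}

The proof in \cite{PPS} combines the graph selector with conjugate weak KAM
solutions and Clarke's generalized gradients. Selectors also underlie the later
developments by Arnaud \cite{Ar}, Bernard and Oliveira dos Santos \cite{BS}, and
Amorim, Oh and Oliveira dos Santos \cite{AOS}. We deduce Theorem~\ref{aub} from
the same lemma as Theorem~\ref{main}.

\section{The loop inequality and boundary rigidity}
\label{loops}

If $K$ is the graph of $du$, then $du$ integrates to zero over every closed
curve in $X$. The following lemma says what remains of this for an arbitrary
$K\in\cL_0$. A piecewise smooth function is understood to be smooth on each
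closed interval of a finite partition, with jumps allowed at the break points.

\begin{lemma}[Loop inequality]
\label{loop}
Let $K\in\cL_0$, let $\gamma:[0,T]\to X$ be a piecewise smooth closed curve, and
let $f:[0,T]\to\R$ be piecewise smooth. Suppose that, away from the break
points,
$$ q\cdot\dot\gamma(t)\le f(t)\qquad\text{for all } q\in K_{\gamma(t)}. $$
Then $\int_0^T f(t)\,dt\ge0$.
\end{lemma}

This is a variant of the classical fact that $K$ meets the conormal bundle of
every closed submanifold of $X$ (see, e.g., \cite{Oh}), and it is proved by the
method of Laudenbach and Sikorav \cite{LS,Si}. The way in which we play a fixed
gain along an orbit against the cost of short jumps also has precedents; see
\cite[Sect.~4]{PPS}, \cite{FP} and \cite[Sect.~1]{ABC}. What appears to be new
is that Lemma~\ref{loop} can replace both the graph selector and the Birkhoff
theorem.

\subsection{Generating functions}
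\label{gf}

Let $M$ be a closed manifold and $E$ a finite dimensional real vector space. We
call a smooth function $F:M\times E\to\R$ \emph{quadratic at infinity} if $F-Q$
and $\partial_\xi(F-Q)$ are bounded for some nondegenerate quadratic form
$Q(\xi)$ on $E$. We use two standard facts, whose proofs are recalled in
Section~\ref{construct}.

\begin{thm}[Sikorav \cite{Si}]
\label{sikorav}
For every $K\in\cL_0$ there is a function $S:X\times E\to\R$, quadratic at
infinity, such that
\begin{equation}
\label{generate}
\partial_\xi S(x,\xi)=0\quad\Longrightarrow\quad \partial_xS(x,\xi)\in K_x .
\end{equation}
\end{thm}

\begin{prop}
\label{crit}
A function which is quadratic at infinity has a critical point.
\end{prop}

\subsection{Restriction to a loop---proof of Lemma~\ref{loop}}
\label{loopproof}

We may assume that $\gamma$ and $f$ are smooth on the circle $\R/T\Z$, and that
the hypothesis holds for all $t$. Indeed, let $\rho$ be a smooth increasing
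bijection of $[0,T]$ which fixes the break points, including $0$ and $T$, and
all of whose derivatives vanish there. Replacing $\gamma$ by $\gamma\circ\rho$
and $f$ by $(f\circ\rho)\dot\rho$ preserves the hypothesis and the integral.

Write $f=m+\dot g$, where $m$ is the mean value of $f$ and $g$ is a smooth
function on the circle. With $S$ as in Theorem~\ref{sikorav}, the function
$$ (t,\xi)\mapsto S(\gamma(t),\xi)-g(t) $$
on $\R/T\Z\times E$ is quadratic at infinity, so it has a critical point
$(t,\xi)$. Put $q:=\partial_xS(\gamma(t),\xi)$. The vanishing of the
$\xi$--derivative gives $q\in K_{\gamma(t)}$, and the vanishing of the
$t$--derivative gives
$$ q\cdot\dot\gamma(t)=\dot g(t)=f(t)-m . $$
The left hand side is at most $f(t)$, and hence $m\ge0$.
\hfill\qed

\subsection{Proof of Theorem~\ref{main}}
\label{rigidproof}

Choose a closed 1--form $\alpha$ in the class $a_K=a_\Lambda$. After translating
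everything by $(x,p)\mapsto(x,p-\alpha(x))$, we have $K,\Lambda\in\cL_0$.

Let $(\gamma(t),p(t))$ be an orbit of $\psi_t$ in $\Sigma$, so that
$\dot\gamma=\partial_pH(\gamma,p)$. Since $H$ is strictly convex on the fibers
and $K\subset\{H\le k\}$, we have
\begin{equation}
\label{convex}
(q-p(t))\cdot\dot\gamma(t)\le H(\gamma(t),q)-k\le 0
\qquad\text{for all } q\in K_{\gamma(t)},
\end{equation}
and the first inequality is strict unless $q=p(t)$.

By Poincar\'e's theorem, the points which are recurrent in both time directions
under the measure preserving flow are dense in $\Lambda$. They are recurrent
under $\psi_t$ as well, since the two flows differ by a time change. It suffices
to show that each such point $z$ lies in $K$. For then $\Lambda\subset K$, and
these are closed connected manifolds of the same dimension.

Suppose that $z\notin K$, and write $\psi_tz=(\gamma(t),p(t))$. Choose $\tau>0$
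such that $\psi_tz\notin K$ for $0\le t\le\tau$. By compactness, there is
$\delta>0$ such that the left hand side of \eqref{convex} is at most $-\delta$
for these $t$.

Given $\epsilon>0$, pick $t_1>\tau$ with $d(\psi_{t_1}z,z)<\epsilon$. Follow the
orbit of $z$ up to time $t_1$, and return to $z$ along a unit speed arc in
$\Lambda$ of length less than $\epsilon$. This gives a loop
$\Gamma:[0,T]\to\Lambda$, which we still write as $(\gamma(t),p(t))$. For all
$q\in K_{\gamma(t)}$ we have
\begin{equation}
\label{three}
(q-p(t))\cdot\dot\gamma(t)\le e(t):=
\begin{cases}
-\delta & \text{for } 0\le t\le\tau,\\
0 & \text{on the rest of the orbit},\\
C & \text{on the return arc}.
\end{cases}
\end{equation}
Here $C>0$ depends only on the compact sets $K$ and $\Lambda$ and on the metric.
Apply Lemma~\ref{loop} with $f=p\cdot\dot\gamma+e$. Since $\lambda|_\Lambda$ is
exact, $\int_\Gamma\lambda=0$, and we obtain
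$$ 0\le\int_\Gamma\lambda+\int_0^Te(t)\,dt\le-\delta\tau+C\epsilon . $$
For $\epsilon<\delta\tau/C$ this is a contradiction.
\hfill\qed

\subsection{Proof of Theorem~\ref{scr}}

Translate as before, suppose that $z\in\Lambda\setminus K$, and choose
$\tau,\delta,C$ as above. Take a chain satisfying \eqref{chain}, and join each
$\psi_{t_i}z_i$ to $z_{i+1}$ by a shortest unit speed arc in $\Lambda$. The
resulting loop begins with the orbit segment $\psi_{[0,\tau]}z$. It satisfies
\eqref{three} with $e=0$ on all remaining orbit segments and $e=C$ on the
joining arcs, whose total length is less than $\epsilon$. Once more
$0\le-\delta\tau+C\epsilon$, which fails for small $\epsilon$. Hence
$\Lambda\subset K$, and so $\Lambda=K$.
\hfill\qed

\begin{rem}
The isotopy between $\Lambda$ and $\cO$ played no role. Both theorems hold for
any closed connected Lagrangian submanifold $\Lambda\subset\Sigma$ on which
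$\lambda$ is cohomologous to the pullback of a closed 1--form in the class
$a_K$.
\end{rem}

\section{The Aubry set---proof of Theorem~\ref{aub}}
\label{aubry}

Let $L(x,v)=\max_p\,(p\cdot v-H(x,p))$ be the Lagrangian function of $H$.
Ma\~n\'e's \emph{critical value} $c$ is the least number such that every closed
curve has nonnegative $(L+c)$--action. By \cite{CIPP}, it is also given by
\begin{equation}
\label{cipp}
c=\inf_{u\in C^\infty(X)}\ \max_{x\in X}H(x,du(x)).
\end{equation}
A curve $\gamma:\R\to X$ is \emph{static} if each of its compact arcs can be
completed to closed curves of arbitrarily small $(L+c)$--action. By Tonelli's
theorem the completing arcs may be taken smooth. Static curves are solutions of
the Euler--Lagrange equation with energy $c$ \cite{CDI}. The \emph{Aubry set}
$\tilde\cA^*\subset\{H=c\}$ is the union of the corresponding Hamiltonian orbits
$(\gamma,\partial_vL(\gamma,\dot\gamma))$. This is Ma\~n\'e's definition; for
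its well known equivalence with the one by weak KAM solutions see, e.g.,
\cite{So}.

Now let $\Sigma=\{H=k\}$ be minimizing, and let $K\in\cL_0$ lie in $U_\Sigma$.
No graph of a differential lies in $\{H<k\}$, so $k\le c$ by \eqref{cipp}. Hence
\begin{equation}
\label{fenchel}
q\cdot v\le L(x,v)+H(x,q)\le L(x,v)+c
\qquad\text{for all } q\in K_x,\ v\in T_xX,
\end{equation}
and the first inequality is strict unless $q=\partial_vL(x,v)$.

Suppose that $z\in\tilde\cA^*\setminus K$, and let $\gamma$ be the static curve
obtained by projecting $\psi_tz$ to $X$. By compactness, there are
$\tau,\delta>0$ such that
$$ q\cdot\dot\gamma(t)\le L(\gamma(t),\dot\gamma(t))+c-\delta
\qquad\text{for } 0\le t\le\tau,\ q\in K_{\gamma(t)} . $$
Complete $\gamma|_{[0,\tau]}$ to a piecewise smooth closed curve of
$(L+c)$--action less than $\delta\tau$. Along this curve, put $f=L+c-\delta$ on
$[0,\tau]$ and $f=L+c$ elsewhere. By \eqref{fenchel} the hypothesis of
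Lemma~\ref{loop} holds, but $\int f\,dt<0$. This contradiction shows that
$\tilde\cA^*\subset K$. Finally, each $z\in\tilde\cA^*$ now satisfies
$c=H(z)\le k\le c$, and so lies on $\Sigma$.
\hfill\qed

\section{The two standard facts}
\label{construct}

Nothing in this section is new. It is included so that the reader can see
everything on which Theorems~\ref{main} and~\ref{scr} depend.

\subsection{Finding a critical point---proof of Proposition~\ref{crit}}

This is the usual saddle point argument (cf.\ \cite{Ra}). Choose a metric on
$M$, and a scalar product and a splitting $E=E^-\oplus E^+$ such that
$Q(\xi)=|\xi^+|^2-|\xi^-|^2$. Let $|F-Q|\le b$, and suppose that $F$ has no
critical point. Since $|\nabla F|\to\infty$ as $|\xi|\to\infty$, the vector
field $-\nabla F/|\nabla F|^2$ is bounded. Its flow $\phi_s$ is therefore
complete, and $F\circ\phi_s=F-s$. Set
$$ Z:=M\times E^+,\qquad
D:=\{\text{point}\}\times\{\xi\in E^-\mid|\xi|^2\le2b+1\}. $$
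We have $F\ge-b$ on $Z$, $F\le b$ on $D$, and $F<-b$ on $\partial D$. Thus
$\phi_s(\partial D)$ avoids $Z$ for all $s\ge0$, and so does $\phi_{2b+1}(D)$.
If $E^-=0$, the last statement is absurd. Otherwise, projecting to $E^-$ shows
that the sphere $\partial D$ is contractible in $E^-\setminus\{0\}$, contrary to
Brouwer's theorem.
\hfill\qed

\subsection{Constructing generating functions---proof of Theorem~\ref{sikorav}}

We use Chekanov's reduction to Euclidean space, as in \cite{Br}, followed by
Chaperon's method of broken geodesics \cite{Ch1}.

\medskip\noindent
\emph{A Hamiltonian isotopy:} Join $\cO$ to $K$ by a Lagrangian isotopy $K_t$.
Translate each $K_t$ by $-\alpha_t$, where $\alpha_t$ is a smooth family of
closed 1--forms with $[\alpha_t]=a_{K_t}$ and $\alpha_0=\alpha_1=0$. We obtain
an isotopy $j_t:X\to T^*X$ from $\cO$ to $K$ for which all the forms
$j_t^*\lambda$ are exact. By Cartan's formula, the forms
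$\omega(dj_t\,\cdot\,,\partial_tj_t)$ are exact too. Extend their primitives
from $j_t(X)$ to compactly supported functions $h_t$ on $T^*X$. The Hamiltonian
flow $\varphi_t$ of $h_t$ then satisfies $\varphi_1(\cO)=K$.

\medskip\noindent
\emph{Passing to $\R^N$:} Embed $X$ in $\R^N$. Let $\pi$ be the projection of a
tubular neighborhood onto $X$, and let $\chi$ be a function with compact support
in that neighborhood and equal to $1$ near $X$. Define
$$ G_t(y,p):=\chi(y)\,h_t\big(\pi(y),\,p|_{T_{\pi(y)}X}\big)
\qquad\text{on } T^*\R^N. $$
Since $\partial_pG_t$ is bounded and $\partial_yG_t=O(1+|p|)$, the Hamiltonian
flow $\Phi_t$ of $G_t$ exists for $0\le t\le1$, and $|p|$ is uniformly bounded
along the orbits starting on the zero section. Put $K':=\Phi_1(\R^N\times0)$.

Consider $W:=X\times\R^N\subset T^*\R^N$ and the submersion $r:W\to T^*X$ given
by $r(x,p)=(x,p|_{T_xX})$. We have $r^*\omega=\omega|_W$, the symplectic
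orthogonal of $TW$ is $\ker dr$, and $G_t|_W=h_t\circ r$. Hence the Hamiltonian
vector field of $G_t$ is tangent to $W$, and $r$ maps it to that of $h_t$. It
follows that
$$ r(K'\cap W)=r(\Phi_1(X\times0))=\varphi_1(\cO)=K . $$
So it is enough to find $S:\R^N\times E\to\R$ which satisfies \eqref{generate}
for $K'$, with $S-Q$ and $d(S-Q)$ bounded. Its restriction to $X\times E$ is
then the required function.

\medskip\noindent
\emph{Breaking the flow into small steps:} Cutting off $G_t$ for large $|p|$
does not change $K'$. Thus $K'$ is the image of the zero section under finitely
many compactly supported symplectomorphisms, each $C^1$--close to the identity.
For the zero section we take $E=0$ and $S=0$. It remains to see how $S$ changes
under one such map $\Psi:(y,p)\mapsto(Y,P)$.

The pair $(y,P)$ is a global coordinate system on $\R^{2N}$, and the 1--form
$(p-P)\,dy+(Y-y)\,dP$ is closed and compactly supported. It has a primitive
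$g(y,P)$ with $g$ and $dg$ bounded, and $\Psi(y,p)=(Y,P)$ is equivalent to
\begin{equation}
\label{step}
p=P+\partial_yg(y,P),\qquad Y=y+\partial_Pg(y,P).
\end{equation}
Suppose that $S$ has the required properties for a submanifold $K''$, and put
$$ \hat S(Y;\xi,u,P):=S(Y-u,\xi)+P\cdot u-g(Y-u,P). $$
This differs from the nondegenerate form $Q(\xi)+P\cdot u$ by a bounded function
with bounded differential. Write $y=Y-u$ and $p=\partial_yS(y,\xi)$. If the
derivatives of $\hat S$ in $\xi$, $u$ and $P$ vanish, then $(y,p)\in K''$ and
\eqref{step} holds. In that case $\partial_Y\hat S=p-\partial_yg=P$, and so
$$ (Y,\partial_Y\hat S)=\Psi(y,p)\in\Psi(K''). $$
Thus $\hat S$ has the required properties for $\Psi(K'')$, and the theorem
follows by induction.
\hfill\qed

\end{document}
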